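\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\title{Cost Allocation for Graph Coloring:\\ the Nucleolus without Balanced Skew Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum coloring game, the players are the vertices of a graph, and a coalition costs as many colors as it needs. On perfect graphs the core of this game is nonempty and well understood. For the nucleolus, polynomial-time algorithms were known only for special graphs, such as chordal and complete multipartite ones.

We compute the nucleolus in polynomial time on all perfect graphs without a balanced skew partition. We do the same for comparability graphs and their complements, Meyniel graphs, claw-free perfect graphs, and weakly chordal graphs. The guiding idea comes from the happy nucleolus for set covering: a coalition can be ignored if it is a linear combination of coalitions with no larger excess. We show that this argument survives the 2-joins of the strong perfect graph theorem, provided that one allows quadratic instead of linear side constraints.

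The problem remains open for arbitrary perfect graphs.
\end{abstract}

\section{Introduction}

Let every vertex of a graph $G=(V,E)$ be a player who needs a resource, such as a frequency or a time slot. Each resource costs one unit, and adjacent players cannot share one. Serving a \emph{coalition} $\emptyset\ne T\subseteq V$ then costs the chromatic number $\chi(G[T])$. This is the \emph{minimum coloring game} of Deng, Ibaraki and Nagamochi~\cite{DIN}.

An \emph{allocation} is a vector $y\in\mathbb{R}^V$ with $y(V)=\chi(G)$, where $y(T):=\sum_{v\in T}y_v$. The \emph{excess} of a coalition is $\theta^y(T):=\chi(G[T])-y(T)$, and the \emph{core} consists of the allocations without negative excess. The game and all its subgames have nonempty cores if and only if $G$ is perfect~\cite{DINZ}. In that case the core is the convex hull of the incidence vectors of the maximum cliques~\cite{Oka}.

The core usually leaves a wide choice. Take a cycle $abcd$ and a fifth vertex $e$ adjacent only to $a$. Letting $a$ and $e$ pay everything is in the core, and so is the average $(\frac35,\frac25,\frac25,\frac25,\frac15)$ of the five edges. The excesses of $\{b,d\}$, $\{b,e\}$ and $\{d,e\}$ sum to $1$ throughout the core. Equalizing them, and then those of $\{a\}$ and $\{c,e\}$, leads to a third allocation, $(\frac23,\frac13,\frac13,\frac13,\frac13)$. This is the nucleolus.

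\subsection{The nucleolus and non-zero stable sets}

\begin{definition}[nucleolus \cite{Sch}]
The \emph{nucleolus} is the unique allocation $y$ for which the list of all excesses $\theta^y(T)$, sorted nondecreasingly, is lexicographically largest.
\end{definition}

Our graphs are perfect, so the nucleolus lies in the core and individual rationality need not be imposed.

Coloring is set covering by stable sets. Blauth, Ellerbrock, Traub and Vygen~\cite{BETV} compute the nucleolus of a set covering game with nonempty core in time polynomial in the number of players and sets. Here the number of sets is exponential, so their result does not apply efficiently. We use the principle behind it: a coalition is irrelevant if its incidence vector is a linear combination of those of coalitions with no larger excess. They apply this principle once, to select a small family in advance. We apply it repeatedly within the following problem.

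\begin{definition}[non-zero stable set problem]
Given a graph $G$, weights $w\in\mathbb{Q}^V$, labels $\ell\in\mathbb{Z}^V$ and $r\in\mathbb{Z}$, call a stable set $S$ \emph{admissible} if $\ell(S)\ne r$. Find an admissible stable set of maximum weight, or decide that there is none.
\end{definition}

Weights may be negative, and the empty set is stable. We also speak of the \emph{non-zero problem} for other families of solutions that carry a weight and a label.

\subsection{Related work}

Okamoto~\cite{Oka} studied the coloring game on perfect graphs. He gave polynomial-time algorithms for the core and the $\tau$-value, and determined the nucleolus for some classes, including chordal and complete multipartite graphs. The complexity of the nucleolus on perfect graphs has remained open. We know of no earlier polynomial-time algorithm even for bipartite graphs.

The nucleolus can be computed by the MPS scheme~\cite{MPS}. The main difficulty is to find a coalition of minimum excess outside a given linear subspace. K\"onemann and Toth~\cite{KT} solved this for games described by dynamic programs. Ebert and Ellerbrock~\cite{EE} showed that it is equivalent to optimization under one non-zero constraint. Recent results in this line concern flow games~\cite{LXF}, matroid packing games~\cite{LXCF}, and the nucleon of matching games~\cite{AC}.

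Two of our tools are essentially known. Lemma~\ref{lem:lattice} is the enumeration method of Goemans and Ramakrishnan~\cite{GR}, with the analysis by intersection-closed families of N\"agele, Sudakov and Zenklusen~\cite{NSZ}. Lemma~\ref{lem:circ} adapts Horton's argument for minimum cycle bases~\cite{Hor}; see \cite{LXF} for a closely related flow problem.

On the structural side, the proof of the strong perfect graph theorem~\cite{CRST} decomposes perfect graphs along 2-joins, their complements, and balanced skew partitions. Trotignon and Vu\v{s}kovi\'c~\cite{TV} showed how to carry a maximum weight stable set computation through a 2-join, by replacing one side with a weighted gadget. Chudnovsky, Trotignon, Trunck and Vu\v{s}kovi\'c~\cite{CTTV} extended this to all perfect graphs without a balanced skew partition. We use their decomposition theorem and the weight inequalities of these papers. Their gadgets do not suffice for us. A gadget is correct only at its optimum, whereas the non-zero problem may select a suboptimal stable set of the gadget that corresponds to nothing in $G$.

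\subsection{Main results}

A \emph{skew partition} of $G$ is a partition $(A,B)$ of $V$ such that $G[A]$ and the complement of $G[B]$ are disconnected. It is \emph{balanced} if $G$ has no induced path of odd length greater than one with ends in $B$ and interior in $A$, and the complement of $G$ has no such path with ends in $A$ and interior in $B$. A graph is \emph{Meyniel} if every odd cycle of length at least five has at least two chords. It is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.

\begin{theorem}\label{thm:main}
The nucleolus of the minimum coloring game can be computed in polynomial time on each of the following classes:
\begin{enumerate}
\item[(a)] perfect graphs without a balanced skew partition;
\item[(b)] comparability graphs, in particular bipartite graphs, and their complements;
\item[(c)] Meyniel graphs;
\item[(d)] claw-free perfect graphs;
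\item[(e)] weakly chordal graphs.
\end{enumerate}
\end{theorem}

Each of (c) and (e) contains the classes of chordal and of complete multipartite graphs. In Section~\ref{sec:few} we derive Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:nz}
The non-zero stable set problem can be solved in polynomial time on each of the classes (a)--(e).
\end{theorem}

Section~\ref{sec:base} treats three base problems and proves (b). Section~\ref{sec:twojoin} proves (a), and Section~\ref{sec:skew} proves (c)--(e). We do not settle the case of all perfect graphs; Section~\ref{sec:disc} describes what is missing.

Throughout, we use that a maximum weight stable set in a perfect graph can be found in polynomial time~\cite{GLS}. To \emph{guess} an object means to try all polynomially many possibilities and keep the best admissible result.

\section{Few stable sets suffice}\label{sec:few}

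\subsection{Dominated solutions}

For the non-zero problem, the principle of \cite{BETV} takes the following form.

\begin{lemma}\label{lem:dom}
Let $S$ be admissible, and let $S_1,\dots,S_k$ be solutions with $w(S_i)\ge w(S)$. If $\ell(S)=\sum_i\lambda_i\ell(S_i)$ with $\sum_i\lambda_i=1$, then some $S_i$ is admissible.
\end{lemma}

\begin{proof}
Otherwise $\ell(S)=\sum_i\lambda_i r=r$.
\end{proof}

One case occurs several times. Suppose that $S=S_0\cup S_1\cup S_2$ is a partition, and that $S_1$ and $S_2$ can be replaced independently by sets $R_1$ and $R_2$ of no smaller weight. Then, with $\one_X$ denoting the incidence vector of $X$,
\begin{equation}\label{eq:square}
\one_S\ =\ \one_{S_0\cup S_1\cup R_2}+\one_{S_0\cup R_1\cup S_2}-\one_{S_0\cup R_1\cup R_2}.
\end{equation}
If weight and label are additive over the three parts, and $S$ is an optimum admissible solution, then so is one of the three sets on the right.

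\subsection{Computing the nucleolus}

The next statement is the reduction of \cite{KT,EE}, restricted to stable sets.

\begin{proposition}\label{prop:mps}
For a perfect graph $G$, the nucleolus can be computed in polynomial time with an oracle for the non-zero stable set problem on $G$.
\end{proposition}

\begin{proof}
Let $P_0$ be the core. Every coalition $T$ can be partitioned into $\chi(G[T])$ stable sets, and their excesses sum to $\theta^y(T)$. Hence $P_0$ consists of the allocations with $y(S)\le1$ for all stable sets $S$.

Given $P_j$, let $L_j$ be the space of all $x\in\mathbb{R}^V$ for which $x^\top y$ is constant on $P_j$. Unless $P_j$ is a point, the MPS scheme solves
\[
\varepsilon_{j+1}:=\max\{\varepsilon:\ y\in P_j,\ \theta^y(T)\ge\varepsilon\text{ for all $T$ with }\one_T\notin L_j\}
\]
and lets $P_{j+1}$ be the set of optimum $y$. The dimension drops in each step, and the final point is the nucleolus~\cite{MPS}.

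It suffices to impose the constraints for stable sets. Indeed, if $\one_T\notin L_j$, then some class $S$ of an optimum coloring of $G[T]$ has $\one_S\notin L_j$. Moreover, $\theta^y(S)\le\theta^y(T)$ because all excesses are nonnegative on the core.

Thus $P_j$ is given by the core constraints and by $y(S)\le1-\varepsilon_i$ for all $1\le i\le j$ and all stable $S$ with $\one_S\notin L_{i-1}$. To separate the constraints of level $i$, call the oracle with $w=y$ and $r=0$, once for each vector $\ell$ in an integral basis of $L_{i-1}^\perp$.

All numbers have polynomial size. The values $\varepsilon_1,\dots,\varepsilon_j$ are coordinates of a lexicographically optimum vertex of a polyhedron in the variables $(y,\varepsilon_1,\dots,\varepsilon_j)$, with coefficients in $\{0,\pm1\}$ and right-hand sides in $\{0,\dots,|V|\}$. The space $L_j^\perp$ is the solution space of a homogeneous $0/1$ system, so its reduced echelon basis is small. Therefore the ellipsoid method~\cite{GLS} finds $\varepsilon_{j+1}$ and the affine hull of $P_{j+1}$ in polynomial time.
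\end{proof}

\section{Three base problems}\label{sec:base}

\subsection{Closed sets with a quadratic label}

We identify a set $Z\subseteq N$ with its incidence vector. Polynomials are multilinear.

\begin{lemma}\label{lem:lattice}
Let the solutions be the sets $Z\subseteq N$ that respect given implications ``$u\in Z\Rightarrow v\in Z$''. Let $w$ and $\ell$ be polynomials of degree at most two, where the quadratic coefficients of $w$ are nonnegative. Then the non-zero problem can be solved in polynomial time.
\end{lemma}

\begin{proof}
The solutions are closed under union and intersection, and $w$ is supermodular. Scale $w$ to be integral and replace it by $(|N|+1)w(Z)-|Z|$. An optimum for the new weights is an optimum for the old ones. Among the solutions with $A\subseteq Z\subseteq N\setminus B$, the maximizers of $w$ now have equal size and are closed under intersection. So the maximizer is unique, and it can be found by a minimum cut computation.

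Let $Z^*$ be an optimum admissible solution. For $A\subseteq Z^*$ with $|A|\le2$, let $Z_A$ maximize $w$ subject to $A\subseteq Z_A\subseteq Z^*$. We claim that $w(Z_A)=w(Z^*)$ for some $A$.

Suppose that all $Z_A$ are heavier than $Z^*$. Every solution $Z\subseteq Z^*$ satisfies
\[
w(Z\cap Z_A)\ \ge\ w(Z)+w(Z_A)-w(Z\cup Z_A)\ \ge\ w(Z).
\]
Hence $Z_{\mathcal A}:=\bigcap_{A\in\mathcal A}Z_A$ is heavier than $Z^*$ for every nonempty family $\mathcal A$ of such sets $A$. A set $M$ with $|M|\le2$ lies in $Z^*$ if and only if it lies in some $Z_A$. Inclusion--exclusion, applied to each monomial of $\ell$, therefore gives
\[
\ell(Z^*)\ =\ \sum_{\mathcal A\ne\emptyset}(-1)^{|\mathcal A|+1}\,\ell(Z_{\mathcal A}).
\]
The coefficients sum to one. By Lemma~\ref{lem:dom}, some $Z_{\mathcal A}$ is admissible, a contradiction.

Passing to complements, we also find $B\subseteq N\setminus Z^*$ with $|B|\le2$ such that no solution between $Z^*$ and $N\setminus B$ is heavier than $Z^*$. For every solution with $A\subseteq Z\subseteq N\setminus B$ we get
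\[
w(Z)\ \le\ w(Z\cap Z^*)+w(Z\cup Z^*)-w(Z^*)\ \le\ w(Z^*).
\]
So guessing $A$ and $B$ and maximizing $w$ yields $Z^*$.
\end{proof}

\subsection{Circulations}

\begin{lemma}\label{lem:circ}
Let the solutions be the integral circulations in a digraph with lower and upper bounds in $\{0,1\}$, and let $w$ and $\ell$ be linear. Then the non-zero problem can be solved in polynomial time.
\end{lemma}

\begin{proof}
Compute a heaviest circulation $x^0$. We may assume that it exists and has label $r$. In its residual digraph, let the length of an arc be the loss in weight, and its label the change in label. No cycle has negative length, and augmenting along any cycle gives a solution. Every solution differs from $x^0$ by a sum of residual cycles. So we need a shortest directed cycle $C$ with non-zero label.

Fix a shortest path $P_{uv}$ for all $u,v$ for which one exists, with $P_{uu}$ empty. If $s$ is a vertex of $C$, then, as vectors indexed by arcs,
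\[
C\ =\ \sum_{uv\in E(C)}(P_{su}+uv+P_{vs})\ -\ \sum_{u\in V(C)}(P_{su}+P_{us}).
\]
Each term in parentheses is a closed walk that is no longer than $C$, and one of them has a non-zero label. Guess this walk and decompose it into cycles. One of these has a non-zero label and is no longer than $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nz}(b)]
Compute a transitive orientation $<$ of $G$ or of its complement. In the first case the stable sets are the antichains. They are exactly the sets $I\setminus J$ where $J\subseteq I\subseteq V$, and $u\in J$ whenever $u<v$ and $v\in I$. These conditions are implications on two copies of $V$, and weight and label are linear in $(I,J)$. Apply Lemma~\ref{lem:lattice}.

In the second case the stable sets are the chains. These are the $s$-$t$-paths in the acyclic digraph with arcs $st$, $sv^-$, $v^-v^+$ and $v^+t$ for $v\in V$, and $u^+v^-$ for $u<v$. Put the weight and label of $v$ on $v^-v^+$, add an arc $ts$ with both bounds equal to one, and apply Lemma~\ref{lem:circ}.
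\end{proof}

\subsection{Matchings with pair terms}

Let $H$ be a bipartite multigraph with a collection of disjoint pairs $\{a,b\}$ of edges, each of one of two kinds.
\begin{itemize}
\item For a \emph{soft} pair, $a$ and $b$ are the only edges at a designated vertex. This vertex is called \emph{soft} and is the \emph{inner end} of both edges.
\item For a \emph{coupled} pair, $a$ and $b$ each have a designated \emph{inner end} of degree one, and their other ends lie on different sides of $H$.
\end{itemize}
A solution is an edge set $S$ that covers every non-soft vertex at most once. Its weight and label are
\begin{equation}\label{eq:pairs}
w(S)=\sum_{e\in S}w_e+\sum_{\text{pairs }\{a,b\}\subseteq S}w_{ab},\qquad
\ell(S)=\sum_{e\in S}\ell_e+\sum_{\text{pairs }\{a,b\}\subseteq S}\ell_{ab}.
\end{equation}
We require $w_{ab}\le0$ for soft pairs and $w_{ab}\ge0$ for coupled pairs. The integers $\ell_{ab}$ are arbitrary.

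\begin{lemma}\label{lem:match}
Given a heaviest solution $S_0$, the non-zero problem for such an instance can be solved in polynomial time.
\end{lemma}

\begin{proof}
Call a pair \emph{flexible} if it is soft and has exactly one edge in $S_0$, or if it is coupled and has zero or two edges in $S_0$. Let $S$ be an optimum admissible solution and $D:=S\triangle S_0$. \emph{Link} two edges of $D$ at a non-soft vertex if they share it, and link them at their inner ends if they form a flexible pair. Each end of an edge carries at most one link. So the links partition $D$ into components $D_1,\dots,D_k$, each a path or a cycle.

For $t\in\{0,1\}^k$, let $S(t):=S_0\triangle\bigcup_{i:t_i=1}D_i$. At each non-soft vertex, $S(t)$ agrees with $S$ or with $S_0$, so it is a solution. Both $w(S(t))$ and $\ell(S(t))$ are polynomials in $t$ of degree at most two.

The linear coefficients of $w(S(t))$ are nonpositive because $S_0$ is heaviest. A term $t_it_j$ can only come from a pair with one edge in $D_i$ and one in $D_j$, and such a pair is not flexible. If it is soft, it contributes $w_{ab}t_it_j$ or $w_{ab}(1-t_i)(1-t_j)$. If it is coupled, it contributes $w_{ab}t_i(1-t_j)$, up to exchanging $i$ and $j$. So the quadratic coefficients are nonpositive too, and $w(S(t))\ge w(S)$ for all $t$.

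The polynomial $\ell(S(t))-r$ is not identically zero. A monomial of minimum degree gives a vector $t$ with at most two ones at which it does not vanish. Replacing $S$ by this $S(t)$, we may assume $k\le2$.

Call a pair \emph{exceptional} if it meets $D$, unless it is flexible and contained in $D$. An exceptional pair has an edge in $D$ whose inner end carries no link. Each component has at most two ends without a link, so at most four pairs are exceptional. Guess these pairs and their intersections with $S$. Every other pair is treated as follows.
\begin{itemize}
\item If it is not flexible, $S$ agrees with $S_0$ on it, and we fix it accordingly.
\item If it is flexible and soft, $S$ contains exactly one of its edges. We require its soft vertex to be covered exactly once; the pair terms then vanish.
\item If it is flexible and coupled, $S$ contains both edges or none. We replace them by one edge between their non-inner ends, with their total weight and label, including the pair terms.
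\end{itemize}
Discard the guess if two edges fixed to be in $S$ share a non-soft vertex. Otherwise delete the non-soft vertices that these edges cover, and delete all guessed and fixed pairs. What remains is the non-zero problem for matchings in a bipartite multigraph that cover a prescribed vertex set, with linear weights and labels. Orient the edges from left to right, and add a vertex with arcs to the left side and from the right side. Then Lemma~\ref{lem:circ} applies.
\end{proof}

\section{Perfect graphs without balanced skew partitions}\label{sec:twojoin}

\subsection{The decomposition theorem}

We recall what we need from \cite{CTTV}. A \emph{trigraph} declares each pair of vertices to be a \emph{strong edge}, a \emph{strong non-edge}, or \emph{switchable}. Its \emph{complement} exchanges strong edges and strong non-edges. A \emph{realization} turns each switchable pair into an edge or a non-edge, and the \emph{full realization} turns all of them into edges. A \emph{path} of a trigraph is an induced path in some realization.

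The class $\F$ consists of the trigraphs with the following two properties. First, no realization or its complement has an induced odd cycle of length at least five. Second, each component of the graph of switchable pairs is a vertex, a single pair, or a path $acb$, called a \emph{triple} with \emph{center} $c$. A triple must be light or heavy. It is \emph{light} if $ab$ and all pairs $cv$ with $v\notin\{a,b,c\}$ are strong non-edges, and \emph{heavy} if all these are strong edges.

A trigraph $T$ is \emph{basic} if $T$ or its complement is of one of the following kinds.
\begin{itemize}
\item \emph{Bipartite}: the full realization is bipartite.
\item \emph{Line trigraph}: the full realization is the line graph of a bipartite graph, and each of its triangles consists of strong edges.
\item \emph{Doubled}: we need only that there is a partition $(X,Y)$ with no switchable pair between $X$ and $Y$, such that in the full realizations of $T[X]$ and of the complement of $T[Y]$, all components have at most two vertices. This property is closed under complementation.
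\end{itemize}

A \emph{2-join} is a partition of the vertices into $X_1$ and $X_2$, with partitions $X_i=A_i\cup B_i\cup C_i$ and $A_i,B_i\ne\emptyset$. The pairs between $A_1$ and $A_2$ and between $B_1$ and $B_2$ are strong edges. All other pairs between $X_1$ and $X_2$ are strong non-edges. The 2-join is \emph{odd} (\emph{even}) if, for $i=1,2$, all paths from $A_i$ to $B_i$ with interior in $C_i$ have odd (even) length.

The \emph{block} $T_1$ arises from $T[X_1]$ by adding \emph{markers} $a$ and $b$, with strong edges from $a$ to $A_1$ and from $b$ to $B_1$. In the odd case, $ab$ is switchable. In the even case, a third marker $c$ makes $acb$ a light triple. All other new pairs are strong non-edges. The block $T_2$ is defined symmetrically. For a 2-join of the complement of $T$, we take the blocks there and complement them. In all cases, $a$ and $b$ have the same neighbors in $X_1$ as the vertices of $A_2$ and $B_2$, respectively.

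Balanced skew partitions are defined for trigraphs in \cite{CTTV}, extending the notion for graphs. We use their absence only as an invariant.

\begin{theorem}[\cite{CTTV}]\label{thm:cttv}
Let $T\in\F$ have no balanced skew partition. In polynomial time one can either recognize $T$ as basic, together with the structure described above, or find an odd or even 2-join of $T$ or of its complement with $|X_1|,|X_2|\ge4$. Both blocks belong to $\F$ and have no balanced skew partition.
\end{theorem}

\subsection{Instances on trigraphs}

Let $T\in\F$. A \emph{solution} is a vertex set that contains no strong edge and no center. A switchable pair that is not part of a triple is called \emph{soft}. The two ends of a light triple form a \emph{coupled} pair. An \emph{instance} on $T$ has weights and labels of the form \eqref{eq:pairs}, with vertices in place of edges and with the same sign conditions. For a graph this is the original problem.

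To compute heaviest solutions, we build a weighted graph $\hat G$. Its edges are initially the strong edges of $T$, and we delete all heavy centers.
\begin{itemize}
\item For a light triple $acb$, add the edges $ac$ and $cb$. Give $a,b,c$ the weights $w_a+w_{ab}$, $w_b+w_{ab}$, $w_{ab}$.
\item For a soft pair $\{a,b\}$, add copies $a'$ and $b'$. Make all pairs within $\{a,a',b,b'\}$ adjacent except $ab$. Give $a,a',b,b'$ the weights $w_a+w_{ab}$, $w_a$, $w_b$, $w_b$.
\end{itemize}
All other adjacencies of copies are inherited from the originals. For a vertex set $U$ of $T$, let $\hat G_U$ be induced by the non-centers in $U$, their copies, and all light centers.

\begin{lemma}\label{lem:gadget}
The graph $\hat G$ is perfect. The maximum weight of a stable set in $\hat G_U$ exceeds the maximum weight of a solution in $U$ by a constant independent of $U$. A heaviest solution in $U$ can be found in polynomial time.
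\end{lemma}

\begin{proof}
A vertex $v$ and its copy $v'$ are adjacent and satisfy $N[v]\subseteq N[v']$. No induced cycle of length at least five, and no complement of one, contains two such vertices. So every such subgraph of $\hat G$ occurs in a realization of $T$ and has an even number of vertices. By~\cite{CRST}, $\hat G$ is perfect.

The constant is the sum of $w_{ab}$ over all coupled pairs. Given a solution, use the copy whenever it contains just one vertex of a soft pair, and add each light center that has no neighbor in it. This increases the weight by exactly the constant. Conversely, given a stable set, drop the centers and replace copies by originals. By the sign conditions, this decreases the weight by at most the constant.
\end{proof}

We use $\hat G$ only for weights. The labels stay on $T$.

\begin{lemma}\label{lem:basic}
The non-zero problem on a basic trigraph $T\in\F$ can be solved in polynomial time.
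\end{lemma}

\begin{proof}
Let $T$ be bipartite. Delete the centers, and let $U$ and $W$ be the remaining parts of the two sides. Soft pairs meet both sides, and coupled pairs lie in one side. Encode $S$ by $Z:=(S\cap U)\cup(W\setminus S)$. Strong edges become implications. The quadratic coefficients of $w$ become $-w_{ab}$ for soft pairs and $w_{ab}$ for coupled pairs. So Lemma~\ref{lem:lattice} applies.

Let $T$ be a line trigraph of the bipartite graph $H$. There is no heavy triple, because it would be a triangle with a switchable pair. For the same reason, the common end of two edges of $H$ that form a switchable pair has degree two. Delete the centers from $H$. The two ends of a center lay on different sides, so the soft and coupled pairs of $T$ become soft and coupled pairs of $H$. Apply Lemma~\ref{lem:match}, with $S_0$ from Lemma~\ref{lem:gadget}.

If the complement of $T$ is bipartite, every solution has at most two vertices.

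Let the complement of $T$ be a line trigraph of $H$. Then $T$ has no light triple. Enumerate the solutions with at most two vertices. Any larger solution lies in the star of a vertex of $H$ of degree at least three. Such a star spans only strong non-edges of $T$, so no pair terms occur within it. Guess the star and apply Lemma~\ref{lem:lattice} without implications.

Finally, let $T$ be doubled. A triple would lie in $X$ or in $Y$ and create a component with three vertices, so there is none. A solution has at most two vertices in $Y$. Guess them, and delete $Y$ and their neighbors. No pair meets both $X$ and $Y$, so a bipartite instance remains.
\end{proof}

\subsection{Passing through a 2-join}

\begin{lemma}\label{lem:join}
Let $T\in\F$ have an odd or even 2-join, in $T$ or in its complement, with blocks $T_1,T_2\in\F$. Then the non-zero problem on $T$ reduces in polynomial time to one instance on $T_1$ and one on $T_2$.
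\end{lemma}

\begin{proof}
We call the two cases \emph{direct} and \emph{complemented}. For $\pi\subseteq\{a,b\}$, let $U^i_\pi$ be the union of $A_i$ if $a\in\pi$, of $B_i$ if $b\in\pi$, and of $C_i$ in the direct case. Compute a heaviest solution $R^i_\pi\subseteq U^i_\pi$ by Lemma~\ref{lem:gadget}, and write $\alpha_\pi:=w(R^2_\pi)$. On $T_1$, keep all terms within $X_1$ and give the markers the weights
\[
w_a:=\alpha_a-\alpha_\emptyset,\qquad w_b:=\alpha_b-\alpha_\emptyset,\qquad w_{ab}:=\alpha_{ab}-\alpha_a-\alpha_b+\alpha_\emptyset .
\]
The last term is omitted in the even complemented case, where $ab$ is a strong edge. Define the labels of the markers by the same formulas from the numbers $\ell(R^2_\pi)$, and replace $r$ by $r-\ell(R^2_\emptyset)$. The instance on $T_2$ is symmetric.

A solution $S'$ of $T_1$ \emph{lifts} to the solution $(S'\cap X_1)\cup R^2_{S'\cap\{a,b\}}$ of $T$. Lifting adds the constant $\alpha_\emptyset$ to the weight, and $S'$ is admissible if and only if its lift is.

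\smallskip\noindent\textbf{Sign conditions.}
In the complemented case, every vertex of $T$ is in a strong edge, so there are no coupled pairs. Also $R^2_\emptyset=\emptyset$. Splitting $R^2_{ab}$ into its parts in $A_2$ and $B_2$ does not decrease the total weight. Hence $w_{ab}\le0$, as required if the 2-join is odd.

In the direct case, let $I_\pi$ be a heaviest stable set in $\hat G_{U^2_\pi}$. Let $\hat A$ and $\hat B$ be $A_2$ and $B_2$ together with their copies. Consider an induced $\hat A$-$\hat B$-path on the side of $X_2$ with no interior vertex in $\hat A\cup\hat B$. It cannot contain both a vertex $v$ and its copy $v'$. Otherwise $N[v]\subseteq N[v']$ would make $v$ an end of the path, and $v'$ would be a second vertex of the path in the same set $\hat A$ or $\hat B$. So the path corresponds to a path of $T$ and has the parity of the 2-join.

Let the 2-join be odd. A shortest $\hat A$-$\hat B$-path in $\hat G[I_{ab}\triangle I_\emptyset]$ would have both ends in $I_{ab}$ and hence even length. So there is no such path. Exchange the two stable sets on all components that meet $\hat A$. One of the resulting sets avoids $\hat A$ and the other avoids $\hat B$. Thus $\alpha_{ab}+\alpha_\emptyset\le\alpha_a+\alpha_b$, as required for a soft pair.

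Let the 2-join be even. A shortest $\hat A$-$\hat B$-path in $\hat G[I_a\triangle I_b]$ would have one end in each of the two sets and hence odd length. So there is no such path. Exchange the sets on all components that meet $\hat B$. One of the resulting sets avoids $\hat A\cup\hat B$. Thus $\alpha_a+\alpha_b\le\alpha_{ab}+\alpha_\emptyset$, as required for a coupled pair.

\smallskip\noindent\textbf{Some optimum is a lift.}
Let $S$ be an optimum admissible solution of $T$, and let $S_i:=S\cap X_i$. In the complemented case, if $S$ meets $C_i$, then $S\subseteq X_i$, and $S$ is its own lift from $T_i$.

Otherwise let $\pi_i$ record which of $A_i$ and $B_i$ are met by $S$. Then $S_i\subseteq U^i_{\pi_i}$, so $R_i:=R^i_{\pi_i}$ is at least as heavy as $S_i$. In the even complemented case, $\pi_i\ne\{a,b\}$: a pair between $A_i$ and $B_i$ that is not a strong edge would be a path of length one in the complement. Hence $S_1\cup\pi_2$ and $R_1\cup\pi_2$ are solutions of $T_1$, and $\pi_1\cup S_2$ is a solution of $T_2$. Their lifts are $S_1\cup R_2$, $R_1\cup R_2$ and $R_1\cup S_2$. No pair term crosses the 2-join. By \eqref{eq:square} and Lemma~\ref{lem:dom}, one of these lifts is an optimum admissible solution.
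\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nz}(a)]
A perfect graph belongs to $\F$. Apply Theorem~\ref{thm:cttv} recursively, using Lemma~\ref{lem:join} at 2-joins and Lemma~\ref{lem:basic} at basic trigraphs. A trigraph that is decomposed has $n\ge8$ vertices. Its blocks have at most $n-1$ vertices each and at most $n+6$ together. By induction, at most $n-7$ decomposition steps are made.

Every solution of every block lifts, step by step, to a stable set of $G$. Each coefficient of a block is therefore a signed sum of at most four weights or labels of stable sets of $G$. The forbidden value differs from $r$ by one such label. So all numbers have polynomial size.
\end{proof}

\section{Some graphs with skew partitions}\label{sec:skew}

\subsection{Clique cutsets and amalgams}

Consider a partition $(V_1,K,V_2)$ of $V$, where $K$ is a possibly empty clique, together with sets $A_i\subseteq V_i$. Suppose that the edges between $V_1$ and $V_2$ are exactly the pairs between $A_1$ and $A_2$, and that $K$ is complete to $A_1\cup A_2$.

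If $A_1=A_2=\emptyset$ and $V_1,V_2\ne\emptyset$, this is a \emph{clique cutset}, with blocks $G_i:=G[V_i\cup K]$. If $A_1,A_2\ne\emptyset$ and $|V_1|,|V_2|\ge2$, it is an \emph{amalgam}. Then we pick $u_i\in A_i$, and the blocks are $G_1:=G[V_1\cup K\cup\{u_2\}]$ and $G_2:=G[V_2\cup K\cup\{u_1\}]$. Both structures can be found in polynomial time~\cite{Tar,CC}.

\begin{lemma}\label{lem:amalgam}
If a perfect graph $G$ has a clique cutset or an amalgam, then the non-zero stable set problem on $G$ reduces in polynomial time to one instance on each block. Applying this recursively creates polynomially many instances.
\end{lemma}

\begin{proof}
Let $R^i_*$, $R^i_0$ and $R^i_k$ (for $k\in K$) be heaviest stable sets in $V_i$, in $V_i\setminus A_i$, and in $V_i\setminus N(k)$, respectively. In $G_1$, add $w(R^2_k)-w(R^2_0)$ to the weight of each $k\in K$. In the case of an amalgam, give $u_2$ the weight $w(R^2_*)-w(R^2_0)$. Treat the labels in the same way, and subtract $\ell(R^2_0)$ from $r$.

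A stable set of $G_1$ contains at most one vertex of the clique $V(G_1)\setminus V_1$. To lift it, add $R^2_k$ if this vertex is $k\in K$, replace it by $R^2_*$ if it is $u_2$, and add $R^2_0$ if there is none. Lifting gives a stable set of $G$, shifts the weight by a constant, and preserves admissibility. Treat $G_2$ symmetrically.

Let $S$ be an optimum admissible set, with $S_0:=S\cap K$ and $S_i:=S\cap V_i$. If $S_0=\{k\}$, let $R_i:=R^i_k$. If $S_0=\emptyset$, we may assume by symmetry that $S$ avoids $A_2$, and we let $R_1:=R^1_*$ and $R_2:=R^2_0$. (For a clique cutset, choose $R^1_0=R^1_*$.) In both cases, the three sets on the right of \eqref{eq:square} are lifts, and one of them is an optimum admissible set.

The blocks are proper induced subgraphs that intersect in a clique. So the recursion has depth at most $|V|$, and different graphs at the same depth share no non-edge. We stop at complete graphs, where the problem is trivial. Hence $O(|V|^3)$ instances arise. Numbers stay small as in the proof of Theorem~\ref{thm:nz}(a).
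\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nz}(c)]
Meyniel graphs are perfect and closed under taking induced subgraphs. By Lemma~\ref{lem:amalgam}, we may assume that $G$ has no clique cutset and no amalgam. Burlet and Fonlupt~\cite{BF} showed that then $G$ has a clique $K$ for which $G-K$ is bipartite, and that $K$ can be found in polynomial time. Guess $S\cap K$, delete $K$ and the neighbors of $S\cap K$, and apply part (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nz}(d)]
By Lemma~\ref{lem:amalgam}, we may assume that $G$ has no clique cutset. If $G$ has no stable set of size four, enumerate. Otherwise, by Chv\'atal and Sbihi~\cite{CS} and Maffray and Reed~\cite{MR}, $G$ has the following structure, which can be found in polynomial time. Start with the line graph of a bipartite multigraph $H$, and with disjoint edges $a_1b_1,\dots,a_hb_h$ of it that lie in no triangle. Replace each $a_j$ and $b_j$ by cliques $A_j$ and $B_j$, which inherit their other adjacencies. The edges between $A_j$ and $B_j$ are arbitrary. Since $G$ is connected and has a stable set of size four, $a_j$ and $b_j$ share exactly one vertex of $H$, and this vertex has degree two.

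For each $j$, fix heaviest stable sets in $A_j$, in $B_j$, and in $A_j\cup B_j$; call these and the empty set \emph{canonical}. Let $S$ be an optimum admissible set. Obtain $S^0$ by replacing each $S\cap(A_j\cup B_j)$ with the canonical set for exactly those of $A_j$ and $B_j$ that $S$ meets. Obtain $S^j$ from $S^0$ by undoing the $j$-th replacement. These sets are stable and at least as heavy as $S$, and
\[
\one_S\ =\ \sum_{j=1}^h\one_{S^j}-(h-1)\,\one_{S^0}.
\]
This is the identity by which \cite{BETV} expresses a subset of a set $T$ through $T$ and the sets $T\setminus\{p\}$. By Lemma~\ref{lem:dom}, we may assume that at most one part of $S$ is not obtained by such a replacement.

Guess the index $j$ of this part and its at most two vertices. Delete from $H$ the edges $a_j,b_j$ and those that correspond to neighbors of the guessed vertices. Give the remaining edges $a_i$ and $b_i$ the weights and labels of their canonical sets. If both remain, they form a soft pair, whose pair terms are chosen to match the canonical set of $A_i\cup B_i$. The pair weight is nonpositive, as one sees by splitting that set. Apply Lemma~\ref{lem:match}. The required heaviest solution comes from a heaviest stable set in the remaining subgraph of $G$.
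\end{proof}

\subsection{Weakly chordal graphs}

A \emph{potential maximal clique} is a maximal clique of some minimal chordal supergraph of $G$. In a weakly chordal graph, all of them can be listed in polynomial time~\cite{BT}. Every stable set of $G$ remains stable in some minimal chordal supergraph~\cite{FV}.

\begin{proof}[Proof of Theorem~\ref{thm:nz}(e)]
Weakly chordal graphs are perfect. Perturb the weights lexicographically so that different sets have different weights, and let $S$ be the optimum admissible set. Take a clique tree of a minimal chordal supergraph in which $S$ is stable.

An edge of this tree defines a separator $K$ and two sides $V_1$ and $V_2$ that partition $V\setminus K$. Let $R_i$ be the heaviest stable set of $G$ in $V_i\setminus N(S\cap K)$. If $S\cap V_i\ne R_i$ for both $i$, then \eqref{eq:square} yields an admissible set heavier than $S$. So we can direct the edge away from a side on which $S$ agrees with $R_i$.

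Some node $\Omega$ of the tree has no outgoing edge. The outer sides of its edges partition $V\setminus\Omega$, and $G$ has no edges between them. Hence $S$ is the heaviest stable set whose intersection with $\Omega$ is $S\cap\Omega$. Since $|S\cap\Omega|\le1$, we can guess $\Omega$ and $S\cap\Omega$ and then compute $S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:nz}. With Proposition~\ref{prop:mps}, Theorem~\ref{thm:main} follows.

\section{Discussion of the skew partition condition}\label{sec:disc}

Balanced skew partitions of perfect graphs can be detected in polynomial time~\cite{Tro}. By Proposition~\ref{prop:mps}, Lemma~\ref{lem:amalgam} and Theorem~\ref{thm:nz}(a), the nucleolus would therefore be computable in polynomial time on all perfect graphs if one could solve a single remaining case. This is the non-zero stable set problem on perfect graphs that have a balanced skew partition but neither a clique cutset nor an amalgam.

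Our argument does not reach this case. Identity~\eqref{eq:square} still shows that, across a skew partition, one side may be assumed to respond optimally. But a stable set can meet the cutset in exponentially many ways. The label of the optimum response then need not be a polynomial of bounded degree, and the two blocks can overlap in almost all vertices. We have neither an algorithm nor a hardness proof for this case.

\begin{thebibliography}{99}\small
\bibitem{AC} H.~Aziz and G.~Cs\'aji. Computing the nucleon of matching games. arXiv:2610.29731, 2026.
\bibitem{BETV} J.~Blauth, A.~Ellerbrock, V.~Traub, and J.~Vygen. Cost allocation for set covering: the happy nucleolus. arXiv:2401.04040, 2024.
\bibitem{BT} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{BF} M.~Burlet and J.~Fonlupt. Polynomial algorithm to recognize a Meyniel graph. \emph{Ann. Discrete Math.} 21, 1984.
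\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164, 2006.
\bibitem{CTTV} M.~Chudnovsky, N.~Trotignon, T.~Trunck, and K.~Vu\v{s}kovi\'c. Coloring perfect graphs with no balanced skew-partitions. \emph{J. Combin. Theory Ser. B} 115, 2015.
\bibitem{CS} V.~Chv\'atal and N.~Sbihi. Recognizing claw-free perfect graphs. \emph{J. Combin. Theory Ser. B} 44, 1988.
\bibitem{CC} G.~Cornu\'ejols and W.~H. Cunningham. Compositions for perfect graphs. \emph{Discrete Math.} 55, 1985.
\bibitem{DIN} X.~Deng, T.~Ibaraki, and H.~Nagamochi. Algorithmic aspects of the core of combinatorial optimization games. \emph{Math. Oper. Res.} 24, 1999.
\bibitem{DINZ} X.~Deng, T.~Ibaraki, H.~Nagamochi, and W.~Zang. Totally balanced combinatorial optimization games. \emph{Math. Program.} 87, 2000.
\bibitem{EE} D.~Ebert and A.~Ellerbrock. Nucleolus computation by non-zero-constrained optimization. Preprint, 2026.
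\bibitem{FV} F.~V. Fomin and Y.~Villanger. Finding induced subgraphs via minimal triangulations. \emph{STACS}, 2010.
\bibitem{GR} M.~X. Goemans and V.~S. Ramakrishnan. Minimizing submodular functions over families of sets. \emph{Combinatorica} 15, 1995.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{Hor} J.~D. Horton. A polynomial-time algorithm to find the shortest cycle basis of a graph. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{KT} J.~K\"onemann and J.~Toth. A general framework for computing the nucleolus via dynamic programming. arXiv:2005.10853, 2020.
\bibitem{LXCF} P.~Liu, H.~Xiao, X.~Chen, and Q.~Fang. Matroid packing games: the core and the nucleolus. arXiv:2609.37278, 2026.
\bibitem{LXF} T.~Lu, H.~Xiao, and Q.~Fang. Flow games with public arcs: the least core and the nucleolus. arXiv:2606.23288, 2026.
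\bibitem{MR} F.~Maffray and B.~A. Reed. A description of claw-free perfect graphs. \emph{J. Combin. Theory Ser. B} 75, 1999.
\bibitem{MPS} M.~Maschler, B.~Peleg, and L.~S. Shapley. Geometric properties of the kernel, nucleolus, and related solution concepts. \emph{Math. Oper. Res.} 4, 1979.
\bibitem{NSZ} M.~N\"agele, B.~Sudakov, and R.~Zenklusen. Submodular minimization under congruency constraints. \emph{Combinatorica} 39, 2019.
\bibitem{Oka} Y.~Okamoto. Fair cost allocations under conflicts: a game-theoretic point of view. \emph{Discrete Optim.} 5, 2008.
\bibitem{Sch} D.~Schmeidler. The nucleolus of a characteristic function game. \emph{SIAM J. Appl. Math.} 17, 1969.
\bibitem{Tar} R.~E. Tarjan. Decomposition by clique separators. \emph{Discrete Math.} 55, 1985.
\bibitem{Tro} N.~Trotignon. Decomposing Berge graphs and detecting balanced skew partitions. \emph{J. Combin. Theory Ser. B} 98, 2008.
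\bibitem{TV} N.~Trotignon and K.~Vu\v{s}kovi\'c. Combinatorial optimization with 2-joins. \emph{J. Combin. Theory Ser. B} 102, 2012.
\end{thebibliography}

\end{document}
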